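\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{case}{Case}
\newtheorem{remark}{Remark}[section]

\allowdisplaybreaks
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kt}{\overline{K_t}}
\newcommand{\T}{\mathsf{T}}

\title{\textbf{The inversion diameter, blow-ups and oriented colourings: Disproving a conjecture
of Havet, H\"orsch, and Rambaud and answering a question of Arana et al.}}
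\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To invert a vertex set in an oriented graph is to reverse every arc inside it. The inversion
diameter $\diam(G)$ of a graph $G$ is the least number of inversions that suffices to pass between
any two orientations of $G$. Let $G[\Kt]$ be the graph obtained by replacing each vertex of $G$ with
$t$ nonadjacent copies. Havet, H\"orsch, and Rambaud conjectured that
$\diam(G[\Kt])\le t\diam(G)$. We disprove this for every $t\ge2$. For each $k\ge4$ we construct a
graph $G_k$ with $\diam(G_k)=k$ and $\diam(G_k[\Kt])\ge kt+\lfloor t/2\rfloor$; the graph $G_4$ is
planar and has nine vertices. We also show that the largest inversion diameter of a graph with
oriented chromatic number $q$ is $(1+o(1))q$. This improves the bound $q^2-1$ of Havet, H\"orsch,
and Rambaud and answers a question of Arana, Bellitto, Buffi\`ere, Chuet, Pierron, and
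Reinald.\\[0.2cm]
\textbf{2020 Mathematics Subject Classification.} 05C20; 05C15; 05C50; 05C76.\\[0.2cm]
\textbf{Keywords.} Inversion diameter; Lexicographic product; Oriented chromatic number; Bilinear
forms; Finite fields.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $[n]=\{1,\ldots,n\}$ and take logarithms to base $2$.
For a graph $G$ and a positive integer $t$, the \emph{blow-up} $G[\Kt]$ has vertex set
$V(G)\times[t]$, and $(u,r)$ is adjacent to $(v,s)$ exactly when $uv\in E(G)$. It is the
lexicographic product of $G$ with the edgeless graph on $t$ vertices.

\emph{Inverting} a set $X$ of vertices of an oriented graph means reversing every arc that joins two
vertices of $X$. The \emph{inversion diameter} $\diam(G)$ is the least $D$ such that any orientation
of the labelled graph $G$ can be turned into any other by at most $D$ inversions. An \emph{oriented
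colouring} of an oriented graph is a proper colouring in which all arcs between any two colour
classes have the same direction. The \emph{oriented chromatic number} $\chi_o(G)$ is the least $q$
such that every orientation of $G$ has an oriented colouring with at most $q$ colours.

Belkhechine, Bouaziz, Boudabbous, and Pouzet \cite{BBBP} studied how many inversions are needed to
make a tournament acyclic; for later work on this question see \cite{APSSW,AubianEtAl,BSH}. The
inversion diameter was introduced by Havet, H\"orsch, and Rambaud \cite{HHR}. They expressed it in
terms of inner products over $\FF_2$ and proved that it is bounded on a class of graphs if and only
if the acyclic chromatic number $\chi_a$, or equivalently $\chi_o$, is bounded on that class.

Many of their estimates have since been sharpened or shown to be tight. Wang, Wang, Yang, and Lu
\cite{WWYL} showed that the upper bound of twice the treewidth is attained. Arana, Bellitto,
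Buffi\`ere, Chuet, Pierron, and Reinald \cite{AranaEtAl} gave a bound linear in $\chi_a$, and Wang
and Yang \cite{WangYang} obtained its sharp form $\diam(G)\le2\chi_a(G)-2$. Bo, Li, Lian, and Yan
\cite{BLLY} proved that $\diam(G)\le2\sqrt{|E(G)|}$.

We consider two problems left open by these papers. The first concerns blow-ups.

\begin{conjecture}[Havet, H\"orsch, and Rambaud, \cite{HHR}]\label{conj}
For every graph $G$ and every positive integer $t$,
\[
  \diam(G[\Kt])\le t\diam(G).
\]
\end{conjecture}

Equality holds for complete graphs \cite{HHR}. Bo, Li, Lian, and Yan \cite[Section~5]{BLLY} proved
the conjecture for forests and cycles.

For $k\ge4$, let $G_k$ be the graph on the $2k+1$ vertices
\[
  a_1,a_2,a_3,\qquad b_1,\ldots,b_{k-1},\qquad c_1,\ldots,c_{k-1}
\]
defined as follows. Any two of $a_1,a_2,a_3,b_1,\ldots,b_{k-1}$ are adjacent, except for the pairs
$a_1b_1$, $a_2b_2$ and $a_3b_3$. The neighbours of $c_j$ are exactly $b_1,\ldots,b_j$. In
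particular, $G_4$ is an octahedron with three further vertices drawn inside the face $b_1b_2b_3$, so
it is planar. Our main result shows that Conjecture~\ref{conj} fails for every $t\ge2$.

\begin{theorem}\label{thm:main}
For all $k\ge4$ and $t\ge1$, we have
\[
  \diam(G_k)=k
  \qquad\text{and}\qquad
  \diam(G_k[\Kt])\ge kt+\left\lfloor\frac t2\right\rfloor .
\]
\end{theorem}

The second problem concerns the oriented chromatic number, for which Havet, H\"orsch, and Rambaud
\cite{HHR} proved $\diam(G)\le\chi_o(G)^2-1$. After obtaining their bound in terms of $\chi_a$,
Arana et al.\ singled out the following as the main remaining question in this direction.

\begin{question}[Arana, Bellitto, Buffi\`ere, Chuet, Pierron, and Reinald, \cite{AranaEtAl}]
Is $\diam(G)$ bounded by a linear function of $\chi_o(G)$?
\end{question}

We show that it is.

\begin{theorem}\label{thm:oriented}
There is an absolute constant $C$ such that, for every integer $q\ge2$, every graph $G$ with
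$\chi_o(G)\le q$ satisfies
\[
  \diam(G)\le q+Cq^{4/5}\log^2q .
\]
\end{theorem}

The leading term is best possible, since $\chi_o(K_q)=q$ and $\diam(K_q)=q-1$ \cite{HHR}.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and
Theorem~\ref{thm:oriented} in Section~\ref{sec:oriented}.

\section{The upper bound}\label{sec:upper}

\subsection{Vector representations of a labelling}

A \emph{labelling} of a graph $G$ is a map $\pi:E(G)\to\FF_2$. We think of it as marking the edges
on which two orientations differ. Let $V$ be a vector space over $\FF_2$ with a symmetric bilinear
form, written $x\cdot y$. A \emph{representation} of $\pi$ in $V$ assigns a vector $x_v\in V$ to
each vertex $v$ so that
\[
  x_u\cdot x_v=\pi(uv)\qquad\text{for every }uv\in E(G).
\]
The space $\FF_2^D$ carries the usual inner product. We use the following two facts. In the first,
the $r$th coordinate of $x_v$ records whether $v$ belongs to the $r$th inverted set.

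\begin{lemma}[{\cite[Observation~2.2]{HHR}}]\label{lem:vectors}
We have $\diam(G)\le D$ if and only if every labelling of $G$ has a representation in $\FF_2^D$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~2.1]{HHR}}]\label{lem:delete}
For every vertex $v$ of a graph $G$, we have $\diam(G)\le\diam(G-v)+1$.
\end{lemma}

Call $V$ \emph{standard} if its form is nondegenerate and $x\cdot x=1$ for some $x\in V$. By a
theorem of Albert \cite{Albert}, a finite-dimensional standard space has an orthonormal basis.
Hence, to prove $\diam(G)\le D$, it suffices to represent each labelling of $G$ in some standard
space of dimension $D$.

\subsection{The octahedron with an independent face}

Let $O$ be the octahedron induced in $G_k$ by $a_1,a_2,a_3,b_1,b_2,b_3$.

\begin{lemma}\label{lem:octahedron}
Every labelling $\pi$ of $O$ has a representation in a standard space of dimension $4$ in which
$x_{b_1},x_{b_2},x_{b_3}$ are linearly independent.
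\end{lemma}

\begin{proof}
Let $M$ be a symmetric $3\times3$ matrix with $M_{ij}=\pi(b_ib_j)$ for $i\ne j$. We choose its
diagonal entries in order so that every leading principal minor equals $1$. This is possible because
the coefficient of $M_{ii}$ in the $i$th such minor is the preceding minor. Thus $M$ is invertible.

Let $U$ be a space with a basis $f_1,f_2,f_3$ whose Gram matrix is $M$. Let $e_1,e_2,e_3$ be the
dual basis, so that $e_i\cdot f_j=1$ exactly when $i=j$. The Gram matrix of the dual basis is
$M^{-1}$. For $\eps=(\eps_1,\eps_2,\eps_3)\in\FF_2^3$, put
\[
  u_i=\eps_ie_i+\sum_{j\ne i}\pi(a_ib_j)e_j\qquad(i=1,2,3).
\]
Then $u_i\cdot f_j=\pi(a_ib_j)$ for $i\ne j$. The vectors $u_i$ and $f_j$ therefore give the correct
value on every edge outside the triangle $a_1a_2a_3$. The errors on this triangle are
\[
  s_{ij}(\eps)=\pi(a_ia_j)+u_i\cdot u_j\qquad(1\le i<j\le3).
\]
There are two cases.

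\begin{case}
For some $\eps$, the number of nonzero errors is $0$, $1$ or $3$.
\end{case}

Fix such an $\eps$. Let $\lambda_i=1$ if $a_i$ is an end of an edge with nonzero error, and let
$\lambda_i=0$ otherwise. Then $s_{ij}(\eps)=\lambda_i\lambda_j$ for all $i<j$. Enlarge $U$ by a new
basis vector $w$ that is orthogonal to $U$ and has $w\cdot w=1$. The resulting space is standard and
has dimension $4$, and
\[
  x_{b_i}=f_i,\qquad x_{a_i}=u_i+\lambda_iw\qquad(i=1,2,3)
\]
is the required representation.

\begin{case}
For every $\eps$, exactly two errors are nonzero.
\end{case}

The sum $s_{12}+s_{13}+s_{23}$ is a multilinear polynomial in $\eps_1,\eps_2,\eps_3$ that vanishes
on $\FF_2^3$, so all its coefficients are zero. For $i\ne j$, the coefficient of $\eps_i\eps_j$ is
$e_i\cdot e_j$. Hence $M^{-1}$ is diagonal, which forces $M=I$ and $e_i=f_i$. For
$\{i,j,\ell\}=\{1,2,3\}$, we now have
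\begin{equation}\label{eq:uiuj}
  u_i\cdot u_j=\eps_i\pi(a_jb_i)+\eps_j\pi(a_ib_j)+\pi(a_ib_\ell)\pi(a_jb_\ell).
\end{equation}
The coefficient of $\eps_i$ in $s_{12}+s_{13}+s_{23}$ is thus $\pi(a_jb_i)+\pi(a_\ell b_i)$. So these
two labels have a common value, which we call $\mu_i$.

Take $\eps=(\mu_1,\mu_2,\mu_3)$. Then $u_1,u_2,u_3$ all equal $u=\mu_1f_1+\mu_2f_2+\mu_3f_3$. After
permuting the indices, we may assume that $s_{12}=s_{13}=1$ and $s_{23}=0$ for this $\eps$. In other
words,
\begin{equation}\label{eq:star}
  \pi(a_1a_2)=\pi(a_1a_3)=u\cdot u+1,\qquad \pi(a_2a_3)=u\cdot u .
\end{equation}
By \eqref{eq:uiuj}, changing $\eps_1$ adds $\mu_1$ to both $s_{12}$ and $s_{13}$ and does not affect
$s_{23}$. The three errors never vanish together, so $\mu_1=0$ and $u=\mu_2f_2+\mu_3f_3$.

Enlarge the span of $f_2,f_3$ by two new basis vectors $g,h$ that are orthogonal to $f_2,f_3$ and
satisfy $g\cdot g=h\cdot h=0$ and $g\cdot h=1$. This gives a standard space of dimension $4$. Put
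\[
  x_{b_1}=g,\qquad x_{b_2}=f_2,\qquad x_{b_3}=f_3,\qquad
  x_{a_1}=u+h,\qquad x_{a_2}=x_{a_3}=u+g .
\]
The vectors $x_{b_i}$ are independent and pairwise orthogonal, which agrees with $M=I$. We have
$x_{a_i}\cdot x_{b_1}=0=\mu_1$ for $i=2,3$, and $x_{a_i}\cdot x_{b_j}=\mu_j$ for $j=2,3$ and all $i$.
Finally, the products on the triangle $a_1a_2a_3$ are those in \eqref{eq:star}. Hence this is a
representation of $\pi$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $k\ge4$, we have $\diam(G_k)\le k$.
\end{theorem}

\begin{proof}
Let $G'$ be obtained from $G_k$ by deleting the $k-4$ vertices $b_j$ with $j\ge4$. By
Lemma~\ref{lem:delete}, it suffices to show that $\diam(G')\le4$. Given a labelling of $G'$,
represent its restriction to $O$ as in Lemma~\ref{lem:octahedron}. The remaining vertices are the
$c_j$, and all their neighbours in $G'$ lie in $\{b_1,b_2,b_3\}$. Since
$x_{b_1},x_{b_2},x_{b_3}$ are independent and the form is nondegenerate, each $x_{c_j}$ can be chosen
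to have any prescribed products with them.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{A labelling of the blow-up}

Fix $k\ge4$ and $t\ge1$. Let $\pi$ be the labelling of $G_k[\Kt]$ that equals $1$ on the edges
\begin{align*}
  &(b_j,r)(c_j,r) &&\text{for } j\in[k-1],\ r\in[t],\\
  &(a_1,r)(a_2,r)\ \text{ and }\ (a_1,r)(a_3,r) &&\text{for } r\in[t],\\
  &(a_2,r)(a_3,r+1) &&\text{for } r\in[t-1],
\end{align*}
and equals $0$ on all other edges. Throughout this section, the vectors $x_{(v,r)}$ form a
representation of $\pi$ in $\FF_2^D$. Our aim is to bound $D$ from below.

For $v\in V(G_k)$, let $X_v$ be the $D\times t$ matrix with columns $x_{(v,1)},\ldots,x_{(v,t)}$. Let
$N$ be the $t\times t$ matrix with ones in the positions $(r,r+1)$ and zeros elsewhere. Then
\begin{equation}\label{eq:blocks}
  X_{c_j}^\T X_{b_j}=X_{a_1}^\T X_{a_2}=X_{a_1}^\T X_{a_3}=I,
  \qquad X_{a_2}^\T X_{a_3}=N,
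\end{equation}
and $X_u^\T X_v=0$ for every other edge $uv$ of $G_k$. Let $B_j$ be the column space of $X_{b_j}$,
and let $B=B_1+\cdots+B_{k-1}$.

We begin with a triangular matrix of inner products. This device was used in \cite{HHR} for complete
multipartite graphs and by Mao \cite{Mao} for the inversion number of a tournament.

\begin{lemma}\label{lem:triangular}
We have $\dim B=(k-1)t$.
\end{lemma}

\begin{proof}
Consider the square block matrix whose $(j,i)$ block is $X_{c_j}^\T X_{b_i}$, for $i,j\in[k-1]$. Its
diagonal blocks equal $I$. Its blocks with $i<j$ vanish, because $c_jb_i$ is then an edge of $G_k$.
The matrix is therefore nonsingular. It is the product of
$(X_{c_1}\ \cdots\ X_{c_{k-1}})^\T$ and $(X_{b_1}\ \cdots\ X_{b_{k-1}})$, so the $(k-1)t$ columns of
the second factor are independent.
\end{proof}

Next, consider the linear relations that hold modulo $B$ among the vectors of the copies of
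$a_1,a_2,a_3$. They form the space
\[
  K=\bigl\{\xi=(\xi_1,\xi_2,\xi_3)\in(\FF_2^t)^3:
  X_{a_1}\xi_1+X_{a_2}\xi_2+X_{a_3}\xi_3\in B\bigr\}.
\]
This is the kernel of a linear map from $\FF_2^{3t}$ to $\FF_2^D/B$. By Lemma~\ref{lem:triangular},
\begin{equation}\label{eq:K-large}
  \dim K\ge 3t-\bigl(D-(k-1)t\bigr)=(k+2)t-D .
\end{equation}

\subsection{Three alternating forms on the space of relations}

For distinct $i,j\in[3]$, define a bilinear form $\omega_{ij}=\omega_{ji}$ on $(\FF_2^t)^3$ by
\[
  \omega_{ij}(\xi,\eta)=(X_{a_i}\xi_i)\cdot(X_{a_j}\eta_j)+(X_{a_i}\eta_i)\cdot(X_{a_j}\xi_j).
\]
By \eqref{eq:blocks}, these forms are determined by the labelling.

\begin{lemma}\label{lem:forms}
The forms $\omega_{12}$, $\omega_{13}$ and $\omega_{23}$ agree on $K\times K$.
\end{lemma}

\begin{proof}
Let $\xi\in K$, and write
$X_{a_1}\xi_1+X_{a_2}\xi_2+X_{a_3}\xi_3=\beta_1+\cdots+\beta_{k-1}$ with $\beta_j\in B_j$. Put
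\[
  p_i=X_{a_i}\xi_i+\beta_i\quad(i=1,2,3),\qquad p_0=\sum_{j\ge4}\beta_j .
\]
Then $p_0+p_1+p_2+p_3=0$. For $\eta\in K$, define $p_0',p_1',p_2',p_3'$ in the same way.

Let $i,j\in[3]$ be distinct. The pairs $a_ib_j$, $b_ia_j$ and $b_ib_j$ are edges of $G_k$, and all
their copies have label $0$. Hence $p_i\cdot p_j'=(X_{a_i}\xi_i)\cdot(X_{a_j}\eta_j)$, and so
\[
  \omega_{ij}(\xi,\eta)=p_i\cdot p_j'+p_i'\cdot p_j .
\]
Similarly, every $b_m$ with $m\ge4$ is joined to $a_i$ and $b_i$ by edges whose copies have label
$0$. Hence $p_i\cdot p_0'=p_i'\cdot p_0=0$. For $\{i,j,\ell\}=\{1,2,3\}$, it follows that
\begin{align*}
  \omega_{ij}(\xi,\eta)+\omega_{i\ell}(\xi,\eta)
  &=p_i\cdot(p_j'+p_\ell')+p_i'\cdot(p_j+p_\ell)\\
  &=p_i\cdot(p_i'+p_0')+p_i'\cdot(p_i+p_0)\\
  &=p_i\cdot p_i'+p_i'\cdot p_i=0 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:K-small}
We have $\dim K\le\lceil 3t/2\rceil$.
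\end{proposition}

\begin{proof}
We combine the three forms using nonzero coefficients whose sum is zero. Such coefficients exist in
$\FF_4=\{0,1,\theta,\theta^2\}$, where $1+\theta+\theta^2=0$ and $\theta^3=1$. By
Lemma~\ref{lem:forms}, the form $\omega_{12}+\theta\omega_{13}+\theta^2\omega_{23}$ vanishes on
$K\times K$. By \eqref{eq:blocks}, its matrix is
\[
  \Omega=\begin{pmatrix}
    0 & I & \theta I\\
    I & 0 & \theta^2N\\
    \theta I & \theta^2N^\T & 0
  \end{pmatrix}.
\]

We first find the nullity $\nu$ of $\Omega$ over $\FF_4$. The first two block rows of the equation
$\Omega\eta=0$ say that $\eta_2=\theta\eta_3$ and $\eta_1=\theta^2N\eta_3$. After these
substitutions, the third says that
\[
  (N+N^\T)\eta_3=0 .
\]
Write $\eta_3=(z_1,\ldots,z_t)$ and set $z_0=z_{t+1}=0$. The last equation means that
$z_{r-1}=z_{r+1}$ for every $r\in[t]$. Thus the entries of even index vanish and those of odd index
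share a common value. This value is $z_{t+1}=0$ when $t$ is even, and it is arbitrary when $t$ is
odd. Therefore $\nu=0$ for even $t$ and $\nu=1$ for odd $t$.

Let $\kappa=\dim K$, and let $Y$ be a $3t\times\kappa$ matrix whose columns form a basis of $K$. Rank
is unchanged by a field extension, so $Y$ has rank $\kappa$ over $\FF_4$. Hence $\Omega Y$ has rank
at least $\kappa-\nu$. On the other hand, $Y^\T\Omega Y=0$, so the columns of $\Omega Y$ lie in the
kernel of $Y^\T$, which has dimension $3t-\kappa$. We obtain $\kappa-\nu\le3t-\kappa$, that is,
\[
  \kappa\le\frac{3t+\nu}{2}=\left\lceil\frac{3t}{2}\right\rceil .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:vectors}, we may take $D=\diam(G_k[\Kt])$. Then \eqref{eq:K-large} and
Proposition~\ref{prop:K-small} give
\[
  \diam(G_k[\Kt])\ge(k+2)t-\left\lceil\frac{3t}{2}\right\rceil
  =kt+\left\lfloor\frac t2\right\rfloor .
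\]
For $t=1$ this reads $\diam(G_k)\ge k$, and Theorem~\ref{thm:upper} supplies the reverse inequality.
\end{proof}

\begin{remark}
The counterexample rests on parity. The alternating matrix $\Omega$ must be singular when $t=1$, but
it can be nonsingular when $t=2$. A similar effect appears in the decomposition of tripartite
stabilizer states by Bravyi, Fattal, and Gottesman \cite{BFG}, which is where the value $3t/2$ in
Proposition~\ref{prop:K-small} comes from. The proof above does not use their theorem.
\end{remark}

\begin{remark}
It is shown in \cite{HHR} that a graph of degeneracy $d\ge1$ and maximum degree $\Delta$ has
inversion diameter between $d/2$ and $2d-1+\lceil\log\Delta\rceil$. Passing to $G[\Kt]$ multiplies
$d$ and $\Delta$ by at most $t$. Together with Theorem~\ref{thm:main} for $k=4$, this gives
\[
  \frac98\le\sup_G\ \limsup_{t\to\infty}\frac{\diam(G[\Kt])}{t\diam(G)}\le4,
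\]
where $G$ ranges over graphs with at least one edge. We do not know the value of this supremum, nor
whether Conjecture~\ref{conj} holds for graphs of inversion diameter $2$ or $3$.
\end{remark}

\section{The bound in terms of the oriented chromatic number}\label{sec:oriented}

To prove Theorem~\ref{thm:oriented}, we split the graph into a small part of large minimum degree
and a remainder of small degeneracy. The first part costs $q+o(q)$ inversions and the remainder
costs $o(q)$.

\subsection{Colourings with few repeated pairs}

The first lemma is a variant of a counting argument of Kostochka, Sopena, and Zhu \cite{KSZ}.

\begin{lemma}\label{lem:count}
Let $H$ be a graph on $n$ vertices with $\chi_o(H)\le q$. There are a proper colouring
$\varphi:V(H)\to[q]$ and a set $F$ of at most $n\log q$ edges such that any two colour classes are
joined by at most one edge outside $F$. In particular, $|E(H)|\le n\log q+\binom q2$.
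\end{lemma}

\begin{proof}
For a proper colouring $\varphi$, let $m(\varphi)$ be the number of pairs of colour classes that are
joined by an edge. Then $\varphi$ is an oriented colouring of exactly $2^{m(\varphi)}$ orientations
of $H$. There are at most $q^n$ colourings, and together they serve all $2^{|E(H)|}$ orientations.
Hence $m(\varphi)\ge|E(H)|-n\log q$ for some $\varphi$. Keep one edge for each of these $m(\varphi)$
pairs, and let $F$ consist of the other edges.
\end{proof}

When $F$ is empty, a labelling can be represented in dimension $q$ by giving each vertex a vector
whose last nonzero coordinate is its colour. The next proposition shows that a small set $F$ needs
only a few more coordinates.

\begin{proposition}\label{prop:core}
Let $H$ be a graph on $n\ge1$ vertices with a proper colouring $\varphi:V(H)\to[q]$. Let $F$ be a set
of edges such that any two colour classes are joined by at most one edge outside $F$. Then, for
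every positive integer $P$,
\[
  \diam(H)\le q+\frac{3|F|}{P}+2P\bigl(P+\lceil\log n\rceil+1\bigr).
\]
\end{proposition}

\begin{proof}
Place each colour independently and uniformly into one of $P$ groups. The two ends of an edge fall
into the same group with probability $1/P$, so we can fix a grouping in which this happens for at
most $|F|/P$ edges of $F$. Delete one end of each such edge. Delete also the vertices incident with
more than $P$ edges of $F$, of which there are at most $2|F|/P$. Let $H'$ be the remaining graph and
put $g=P+\lceil\log n\rceil+1$. By Lemma~\ref{lem:delete}, it suffices to prove that
$\diam(H')\le q+2Pg$.

Renumber the colours so that the groups are consecutive, possibly empty, intervals
$I_1,\ldots,I_P$ of $[q]$. Let $V_s$ be the set of vertices of $H'$ with colour in $I_s$. No edge of
$F$ lies inside a set $V_s$. Moreover, the neighbours joined to a given vertex by edges outside $F$
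have distinct colours.

Let $\pi$ be a labelling of $H'$. We represent it in the space of triples $(z,h,y)$, with
$z\in\FF_2^q$ and $h,y\in(\FF_2^g)^P$, under the form
\begin{equation}\label{eq:form}
  (z,h,y)\cdot(z',h',y')=z\cdot z'+h\cdot y'+y\cdot h' .
\end{equation}
This is a standard space of dimension $q+2Pg$. We call the $P$ factors of $(\FF_2^g)^P$
\emph{blocks}. The vector $x_v=(z_v,h_v,y_v)$ of a vertex $v\in V_s$ will satisfy three conditions:
\begin{itemize}
\item the last nonzero coordinate of $z_v$ is $\varphi(v)$;
\item $h_v$ vanishes outside block $s$;
\item $y_v$ vanishes outside blocks $1,\ldots,s-1$.
\end{itemize}
Let $N^-(v)$ be the set of neighbours of $v$ in $H'$ with colour less than $\varphi(v)$. For
$u\in N^-(v)$, the conditions give $y_u\cdot h_v=0$. The equations to be satisfied are therefore
\begin{equation}\label{eq:system}
  z_u\cdot z_v+h_u\cdot y_v=\pi(uv)\qquad(u\in N^-(v)).
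\end{equation}

We treat $V_1,\ldots,V_P$ in order. At stage $s$, we first choose $z_v$ and $y_v$ for all $v\in V_s$,
in order of increasing colour. Only then do we choose the vectors $h_v$ for $v\in V_s$, and we do so
in such a way that the following holds.
\begin{itemize}
\item[$(*_s)$] If $w\in V_{s+1}\cup\cdots\cup V_P$ and $S$ is a nonempty set of neighbours of $w$ in
$V_s$, then $\sum_{u\in S}z_u$ is nonzero on $I_s$ or $\sum_{u\in S}h_u\ne0$.
\end{itemize}

\emph{Choosing $z_v$ and $y_v$.} Let $v\in V_s$. We regard \eqref{eq:system} as a linear system whose
unknowns are the first $\varphi(v)-1$ coordinates of $z_v$ and the first $s-1$ blocks of $y_v$. For
$u\in V_s$, the term $h_u\cdot y_v$ is zero however $h_u$ is chosen, so all coefficients are already
known. We claim that the rows of the system are independent. Let $S\subseteq N^-(v)$ be nonempty, and
let $r\le s$ be the largest index with $S\cap V_r\ne\varnothing$.

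If $r=s$, then the vertices of $S\cap V_s$ are joined to $v$ by edges outside $F$. Hence $S$ has a
unique vertex $u$ of largest colour, and the sum of the rows indexed by $S$ has a $1$ in coordinate
$\varphi(u)$. If $r<s$, then only the vertices of $S\cap V_r$ contribute to this sum on $I_r$ and on
block $r$. The sum is then nonzero by $(*_r)$, applied with $w=v$. This proves the claim, so
\eqref{eq:system} has a solution.

\emph{Choosing $h_v$.} Fix $w\in V_{s+1}\cup\cdots\cup V_P$. After omitting at most $P$ of its
neighbours in $V_s$, the others have distinct colours. Their vectors $z_u$, restricted to $I_s$, have
distinct last nonzero coordinates and are therefore independent. Hence at most $2^P$ sets $S$ of
neighbours of $w$ in $V_s$ have $\sum_{u\in S}z_u$ equal to zero on $I_s$. Choose block $s$ of the
vectors $h_u$, $u\in V_s$, independently and uniformly at random. For a fixed nonempty $S$, the
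probability that $\sum_{u\in S}h_u=0$ is $2^{-g}$. Thus $(*_s)$ fails with probability at most
$n2^{P-g}\le1/2$, and a suitable choice exists.

After stage $P$, equation \eqref{eq:system} holds on every edge of $H'$, so we have a representation
of $\pi$.
\end{proof}

\subsection{Adding vertices of small degree}

The orientations in the next proof are defined by binary digits, in the manner of \cite{KSZ}. The
vectors are chosen by the usual Gilbert--Varshamov argument.

\begin{lemma}\label{lem:sparse}
Let $d,q\ge2$ be integers, let $\chi_o(G)\le q$, and let $H$ be an induced subgraph of $G$. Suppose
that $V(G)$ can be ordered, starting with $V(H)$, so that every vertex outside $H$ has at most $d$
earlier neighbours. Then
\[
  \diam(G)\le\diam(H)+2\bigl\lceil d\lceil\log d\rceil\log q\bigr\rceil+1 .
\]
\end{lemma}

\begin{proof}
Put $L=\lceil\log d\rceil$, $Q=q^L$ and $\rho=\lceil d\log Q\rceil$. For each $v\notin V(H)$, number
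its earlier neighbours with distinct integers from $\{0,\ldots,d-1\}$. For each $\ell\in[L]$, orient
$G$ as follows. The edge between $v\notin V(H)$ and an earlier neighbour $u$ points towards $v$ if
the $\ell$th binary digit of the number given to $u$ by $v$ is $1$, and away from $v$ otherwise. The
edges of $H$ are oriented arbitrarily. Let $\varphi_\ell:V(G)\to[q]$ be an oriented colouring of this
orientation.

Two earlier neighbours of a vertex $v\notin V(H)$ differ in some digit $\ell$. They are then the
ends of a directed path of length two in the $\ell$th orientation, so $\varphi_\ell$ gives them
different colours. Thus $(\varphi_1,\ldots,\varphi_L)$ is a colouring with $Q$ colours that is
injective on the earlier neighbours of each $v\notin V(H)$.

Assign vectors of $\FF_2^\rho$ to these $Q$ colours one at a time, each time avoiding all sums of at
most $d-1$ vectors already assigned, including the empty sum. There are at most $Q^{d-1}<2^\rho$ such
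sums, so this is possible. Any $d$ or fewer of the resulting vectors are independent. Let $h_v$ be
the vector assigned to the colour of $v$.

Let $\pi$ be a labelling of $G$. We use triples $x_v=(z_v,h_v,y_v)$ under the form \eqref{eq:form},
now with $z_v\in\FF_2^{\diam(H)+1}$ and $y_v\in\FF_2^\rho$. This space is standard. For $v\in V(H)$,
put $y_v=0$, and let the vectors $z_v$ represent the restriction of $\pi$ to $H$. Take the other
vertices $v$ in order, put $z_v=0$, and choose $y_v$ so that
\[
  h_u\cdot y_v=\pi(uv)+y_u\cdot h_v
\]
for every earlier neighbour $u$ of $v$. This is possible because the vectors $h_u$ involved are
independent. We obtain a representation of $\pi$ in dimension $\diam(H)+1+2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
Put $d=\lceil q^{4/5}+4\log q\rceil$. Starting from $G$, delete a vertex of degree at most $d$ for as
long as there is one. Let $H$ be the graph that remains, and let $n=|V(H)|$. List $V(H)$ first, and
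then the deleted vertices in the reverse order of their deletion. Lemma~\ref{lem:sparse} applies to
this order and gives
\begin{equation}\label{eq:outer}
  \diam(G)\le\diam(H)+O\bigl(q^{4/5}\log^2q\bigr).
\end{equation}

If $n=0$, we are done. Otherwise $H$ has minimum degree greater than $d$. Every orientation of $H$
extends to one of $G$, so $\chi_o(H)\le q$. By Lemma~\ref{lem:count},
\[
  \frac{dn}{2}\le|E(H)|\le n\log q+\frac{q^2}{2}\le\frac{dn}{4}+\frac{q^2}{2}.
\]
Hence $n\le2q^2/d\le2q^{6/5}$, and the set $F$ in Lemma~\ref{lem:count} has at most
$2q^{6/5}\log q$ edges. Proposition~\ref{prop:core} with $P=\lceil q^{2/5}\rceil$ now gives
\[
  \diam(H)\le q+O\bigl(q^{4/5}\log q\bigr).
\]
All implied constants are absolute, so the theorem follows from \eqref{eq:outer}.
\end{proof}

\end{document}
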